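\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\zdd}{\Z^{2d}}
\newcommand{\Sp}{\mathrm{Sp}(2d,\R)}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
For every positive rational number $D$, however large, we construct a
non-zero function in Feichtinger's algebra $M^1(\R)$ that generates a
Gabor frame over no lattice of density $D$. More generally, for every
symplectically rational lattice $\Lambda\subseteq\rdd$ there is a
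non-zero window in $M^1(\rd)$ that fails on all symplectic images of
$\Lambda$ at once. These windows can be chosen smooth, and they are
dense in $L^2(\rd)$.
\end{abstract}

\title[Windows that fail on every lattice]{Gabor Windows that Fail on
Every Lattice of a Given Rational Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gabor frame, frame set, Feichtinger's algebra, Zak transform,
metaplectic operator, lacunary series}
\maketitle

\section{Introduction}

A lattice in the time-frequency plane has a density and a shape. If a
Gabor system is not a frame, one may try to repair it by raising the
density, which increases the redundancy, or by changing the shape, which
does not.

For a non-zero window in Feichtinger's algebra $M^1$ the first remedy
always works. This paper is about the second one.

\begin{quote}
\emph{Fix a density $D$. Does every non-zero $g\in M^1(\R)$ generate a
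frame over at least one lattice of density $D$?}
\end{quote}

The question is part of the problem of finding the properties shared by
all frame sets~\cite{mystery,GK}. It also precedes any attempt to adapt
the lattice to the window at a prescribed redundancy, as in~\cite{SB}.
The answer is negative for $D\le1$ by the density theorem and the
Balian--Low theorem. Lyubarskii and Nes~\cite{LN} found that odd windows
fail at the densities $2,\frac32,\frac43,\dots$, and this obstruction does
not depend on the shape; see also Faulhuber~\cite{Fa}. As far as we know,
the question has not been decided for any $D>2$. The counterexamples known
to us at higher densities, such as those of Ulanovskii and
Zlotnikov~\cite{UZ}, involve special lattices, and one might expect that
some other shape is always available.

We show that the answer is negative for \emph{every rational} $D$, and we
prove the corresponding statement in all dimensions. No symmetry of the
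window is involved. In fact, counterexamples exist arbitrarily close to
the Gaussian in the norm of $L^2$. Irrational densities are not covered by
our method.

To disprove the frame property it is enough to exhibit one non-zero
distribution in $M^\infty$ that is orthogonal to the whole Gabor
system~\cite{Gro07}. We need such a distribution for each member of a
non-compact continuum of lattices, and we find it among the shifted Dirac
combs. The window is a lacunary series of random Schwartz functions. Its
analysis combines Riesz products, Gaussian concentration, and reduction
theory.

Section~2 fixes the notation. Section~3 states the results and compares
them with earlier work. Section~4 develops the tools and gives the proof.
Section~5 contains an example, some variants, and the questions that
remain open.

\section{Lattices and Zak Transforms --- Basic Definitions}

The standard facts in this section can be found in~\cite{Fo,book}.

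Let $T_xf(t)=f(t-x)$ and $M_\xi f(t)=e^{2\pi i\xi\cdot t}f(t)$. For
$z=(x,\xi)$ and $z'=(x',\xi')$ in $\rdd$ put
\[
\rho(z)=e^{-\pi i x\cdot\xi}M_\xi T_x,\qquad
[z,z']=\xi\cdot x'-x\cdot\xi' .
\]
Then $\rho(z)^*=\rho(-z)$ and
\begin{equation}\label{eq:comm}
\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')
=e^{2\pi i[z,z']}\rho(z')\rho(z).
\end{equation}
The group $\Sp$ consists of the matrices that preserve $[\cdot,\cdot]$.
Its elements satisfy $\|S^{-1}\|=\|S\|$. For each $S\in\Sp$ we fix a
metaplectic operator $\mu_S$, that is, a unitary operator on $L^2(\rd)$
with $\mu_S\rho(z)\mu_S^{-1}=\rho(Sz)$.

\begin{definition}
A lattice $\Lambda=A\zdd$, $A\in\mathrm{GL}(2d,\R)$, has \emph{density}
$|\det A|^{-1}$. It is \emph{symplectically rational} if
$[\Lambda,\Lambda]\subseteq\Q$. Its \emph{adjoint} is
$\Lambda^\circ=\{z:[z,\Lambda]\subseteq\Z\}$.
\end{definition}

For $d=1$ a lattice is symplectically rational exactly when its density is
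rational, and the lattices $S\Lambda$ with
$S\in\mathrm{Sp}(2,\R)=\mathrm{SL}(2,\R)$ are all the lattices with the
same density as $\Lambda$.

\begin{definition}
The Gabor system $\cG(g,\Lambda)=\{\rho(\lambda)g:\lambda\in\Lambda\}$ is
a \emph{frame} if
$\sum_\lambda|\langle f,\rho(\lambda)g\rangle|^2\asymp\|f\|_2^2$ for
$f\in L^2(\rd)$. It is a \emph{Riesz sequence} if
$\|\sum_\lambda c_\lambda\rho(\lambda)g\|_2\asymp\|c\|_2$ for finite
sequences $c$.
\end{definition}

\textbf{Modulation spaces.} Let $\varphi(t)=e^{-\pi|t|^2}$. The space
$M^p(\rd)$ consists of the tempered distributions $f$ for which
$z\mapsto\langle f,\rho(z)\varphi\rangle$ belongs to $L^p(\rdd)$. We have
continuous embeddings $\cS\subseteq M^1\subseteq L^2\cap C_0$, and
$M^\infty$ is the dual of $M^1$. On $M^1$ and $M^\infty$ the operators
$\rho(z)$ are isometries and the operators $\mu_S$ are isomorphisms.

We use the following part of Gr\"ochenig's
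characterization~\cite[Thm.~3.1]{Gro07}. The equivalence of (i) and (iii)
is the duality principle of Janssen, Ron--Shen,
Daubechies--Landau--Landau, and Feichtinger--Kozek.

\begin{tm}\label{criterion}
For a non-zero $g\in M^1(\rd)$ and a lattice $\Lambda$ the following
conditions are equivalent.
\begin{itemize}
\item[(i)] $\cG(g,\Lambda)$ is a frame.
\item[(ii)] If $f\in M^\infty(\rd)$ and
$\langle f,\rho(\lambda)g\rangle=0$ for all $\lambda\in\Lambda$, then
$f=0$.
\item[(iii)] $\cG(g,\Lambda^\circ)$ is a Riesz sequence.
\end{itemize}
\end{tm}

\textbf{Zak transforms.} The Dirac comb $\Delta=\sum_{k\in\Z^d}\delta_k$
belongs to $M^\infty$. For $S\in\Sp$ put $\Delta_S=\mu_S\Delta$ and
$Q_S=S[0,1)^{2d}$, and define
\[
Z_Sh(y)=\langle h,\rho(y)\Delta_S\rangle,\qquad h\in M^1,\ y\in\rdd .
\]
Up to a unimodular factor that does not depend on $h$, this is the usual
Zak transform of $\mu_S^{-1}h$ at the point $S^{-1}y$. Hence $|Z_Sh|$ is
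continuous and $S\zdd$-periodic, and
\begin{equation}\label{eq:unitary}
\int_{Q_S}Z_Sh_1(y)\,\overline{Z_Sh_2(y)}\,dy=\langle h_1,h_2\rangle .
\end{equation}

\section{Obstructions that Do Not Depend on the Shape}

Write $M^1_{\mathrm{sm}}(\rd)$ for the space of smooth functions that
belong to $M^1(\rd)$ together with all their derivatives.

\begin{tm}\label{main}
Let $\Lambda_1,\dots,\Lambda_p\subseteq\rdd$ be symplectically rational
lattices. There is a non-zero $g\in M^1_{\mathrm{sm}}(\rd)$ such that, for
every $i$ and every $S\in\Sp$, the system $\cG(g,S\Lambda_i)$ is neither a
frame nor a Riesz sequence. The set of such windows is dense in
$L^2(\rd)$.
\end{tm}

The case $d=1$ answers the question of the introduction for all rational
densities.

\begin{cor}\label{line}
For every finite set of positive rational numbers there is a non-zero
$g\in M^1_{\mathrm{sm}}(\R)$ that generates neither a frame nor a Riesz
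sequence over any lattice whose density belongs to this set.
\end{cor}

A continuous Zak transform always has a zero. Theorem~\ref{main} comes
from the following statement, which replaces this one zero by an arbitrary
finite pattern of zeros, for all $S$ simultaneously.

\begin{tm}\label{zeros}
Let $F\subseteq[0,1)^{2d}$ be finite and non-empty. The functions
$g\in M^1_{\mathrm{sm}}(\rd)$ with the following property are dense in
$L^2(\rd)$: for every $S\in\Sp$ there is $y\in\rdd$ such that $Z_Sg$
vanishes on $y+S(\zdd+F)$, provided that $S$ is reduced in the sense of
Lemma~\ref{reduction}.
\end{tm}

The proviso only selects a basis of the lattice $S\zdd$. Every such
lattice has a reduced basis.

\medskip

\textbf{Discussion of Theorem~\ref{main}.}

1. The closest predecessors are the parity obstructions. An odd window in
$M^1(\R)$ fails on the rectangular lattices of density
$(n+1)/n$~\cite{LN}. It then fails on all lattices of these densities,
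because metaplectic operators preserve parity. Faulhuber~\cite{Fa} showed
that odd windows of $d$ variables fail on the lattices $2^{-1/2}S\zdd$.
For $d=1$ oddness produces no further obstruction at a rational density
above one, as the first Hermite function shows~\cite{FP,LST}.
Theorem~\ref{main} covers the lattices $\alpha S\zdd$ for every
$\alpha>0$ with $\alpha^2\in\Q$.

2. Ulanovskii and Zlotnikov~\cite{UZ} construct, for each rectangular
lattice of integer density, a polynomial multiple of a Gaussian that does
not generate a frame. Their window depends on the lattice. Here one window
serves for all lattices of the given density.

3. For $d\ge2$ certain rational lattices of density greater than one carry
no frame with a regular window at all~\cite{DLT,CP}. That is a property of
the lattice. Theorem~\ref{main} also applies to lattices such as
$q^{-1}\zdd$ with $q$ large, over which the Gaussian generates a frame.

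4. The window must depend on the density, since a fixed non-zero
$g\in M^1$ generates a frame over $q^{-1}\zdd$ for all large
$q$~\cite{book}. Also, density in $L^2$ cannot be replaced by density in
$M^1$, because the frame property is open in $M^1$~\cite{FK}.

\section{Proof of Theorem~\ref{main}}

We first deduce Theorem~\ref{main} from Theorem~\ref{zeros}. If $\Lambda$
is symplectically rational, then the rational vector space $\Q\Lambda$ has
a symplectic basis and contains $\Lambda^\circ$. Hence there are $q\in\N$
and $S_1,\dots,S_p\in\Sp$ with
$\Lambda_i\cup\Lambda_i^\circ\subseteq q^{-1}S_i\zdd$. Let $g\ne0$ be
given by Theorem~\ref{zeros} for $F=q^{-1}\zdd\cap[0,1)^{2d}$.

Given $S$ and $i$, choose a reduced $S'$ with $S'\zdd=SS_i\zdd$. For some
$y$ the function $Z_{S'}g$ vanishes on $y+q^{-1}S'\zdd$. By
\eqref{eq:comm} the non-zero distribution
$\rho(y)\Delta_{S'}\in M^\infty$ is orthogonal to $\rho(\lambda)g$ for
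all $\lambda\in q^{-1}S'\zdd$. This lattice contains both $S\Lambda_i$ and
$(S\Lambda_i)^\circ=S\Lambda_i^\circ$. Theorem~\ref{criterion} now gives
both assertions of Theorem~\ref{main}.

The rest of the section proves Theorem~\ref{zeros}. We fix $F$ and put
$m=\#F$. Unless indicated by a subscript, the constants $C,c>0$ depend
only on $d$ and $F$.

\subsection{The Zak Vector}

For $S\in\Sp$, $y\in\rdd$ and $h\in M^1$ define
\[
\Phi_{S,y}h=\big(\langle h,\rho(y)\rho(S\nu)\Delta_S\rangle\big)_{\nu\in F}
\in\C^m .
\]
The entry with index $\nu$ has modulus $|Z_Sh(y+S\nu)|$. So our goal is to
solve $\Phi_{S,y}g=0$ for $y$. The Euclidean norm $|\Phi_{S,y}h|$ is
continuous and $S\zdd$-periodic in $y$. By \eqref{eq:unitary} and
\eqref{eq:comm},
\begin{equation}\label{eq:Phi}
\int_{Q_S}|\Phi_{S,y}h|^2\,dy=m\|h\|_2^2,\qquad
\Phi_{S,y}(\rho(z)h)=e^{\pi i[z,y]}\,\Phi_{S,y-z}h .
\end{equation}

For $h_1,h_2\in\cS$ the Poisson summation formula gives
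\[
\langle h_1,\Delta\rangle\overline{\langle h_2,\Delta\rangle}
=\sum_{k_1,k_2\in\Z^d}\langle h_1,M_{k_2}T_{k_1}h_2\rangle .
\]
Apply it to $h_1=\rho(-\nu)\mu_S^{-1}\rho(-y)h$ and
$h_2=\rho(-\nu')\mu_S^{-1}\rho(-y)h$, and use \eqref{eq:comm}. For
$h\in\cS$ we obtain
\begin{equation}\label{eq:poisson}
(\Phi_{S,y}h)_\nu\,\overline{(\Phi_{S,y}h)_{\nu'}}
=\sum_{l\in\zdd+\nu-\nu'}c_{l,\nu,\nu'}\,e^{2\pi i[Sl,y]}\,
\langle h,\rho(Sl)h\rangle .
\end{equation}
The numbers $c_{l,\nu,\nu'}$ are unimodular and independent of $S,y,h$,
and $c_{0,\nu,\nu}=1$.

Let $H_\alpha$, $\alpha\in\N_0^d$, be the orthonormal Hermite functions
associated with $\varphi$. The norms
\[
\|h\|_{(k)}^2=\sum_\alpha(1+|\alpha|)^k|\langle h,H_\alpha\rangle|^2,
\qquad k\in\N_0,
\]
define the topology of $\cS$. The norm $\|h\|_{(k)}$ is equivalent to
$\sum_{|\beta|+|\beta'|\le k}\|t^\beta\partial^{\beta'}h\|_2$.
Consequently, for all $x$ and for $|\xi|\le1$,
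\begin{equation}\label{eq:shubin}
\|T_xh\|_{(k)}\le C_k(1+|x|)^k\|h\|_{(k)},\qquad
\|M_\xi h-h\|_{(k)}\le C_k|\xi|\,\|h\|_{(k+1)} .
\end{equation}

For $R\ge1$ let
\[
\Pi(R)=\{(S,y,u)\in\Sp\times\rdd\times\C^m:\
\|S\|\le R,\ |y|\le2dR,\ |u|=1\},
\]
with the distance $\|S-S'\|+|y-y'|+|u-u'|$.

\begin{lemma}\label{crude}
There is an integer $s=s(d)\ge1$ such that
$\|h\|_{M^1}\le C\|h\|_{(s)}$ and the following hold for $h\in\cS$ and
$R\ge1$.
\begin{itemize}
\item[(i)] If $\|S\|\le R$, then
$|\Phi_{S,y}(\rho(z)h)|\le CR^s\|h\|_{(s)}$ for all $y,z\in\rdd$.
\item[(ii)] The function $|\langle\Phi_{S,y}h,u\rangle|^2$ is Lipschitz on
$\Pi(R)$ with constant $CR^s\|h\|_{(s)}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $(h_1,h_2)\mapsto\langle h_1,\rho(\cdot)h_2\rangle$ is continuous
from $\cS\times\cS$ to $\cS(\rdd)$. So we may choose $s\ge2d+3$ such that
the bound for $\|h\|_{M^1}$ holds and $A(w)=\langle h,\rho(w)h\rangle$
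satisfies
\[
|A(w)|+|\nabla A(w)|\le C\|h\|_{(s)}^2(1+|w|)^{-2d-2}.
\]
Since $|Sl|\ge|l|/R$, formula \eqref{eq:poisson} gives
$|\Phi_{S,y}h|^2\le CR^{2d+2}\|h\|_{(s)}^2$ for all $y$. Together with
\eqref{eq:Phi} this proves (i). It also controls the dependence on $u$ in
(ii), and it settles (ii) when $\|S-S'\|>1/(2R)$.

If $\|S-S'\|\le1/(2R)$, then the segment from $Sl$ to $S'l$ has distance at
least $|l|/(2R)$ from the origin. On passing from $(S,y)$ to $(S',y')$,
the term with index $l$ in \eqref{eq:poisson} therefore changes by at most
\[
C\|h\|_{(s)}^2\,R\,|l|\,\Big(1+\frac{|l|}{2R}\Big)^{-2d-2}
\big(\|S-S'\|+|y-y'|\big).
\]
Summation over $l$ proves (ii).
\end{proof}

We keep this value of $s$ from now on. The next lemma is a consequence of
Siegel's reduction theory~\cite{Si,Bo}. Here $e_1$ is the first unit
vector of $\rdd$.

\begin{lemma}\label{reduction}
There is a constant $C_0=C_0(d)$ such that every lattice $S'\zdd$ with
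$S'\in\Sp$ equals $S\zdd$ for some $S\in\Sp$ with $|Se_1|\,\|S\|\le C_0$.
We call a matrix $S\in\Sp$ that satisfies this inequality \emph{reduced}.
\end{lemma}

\begin{proof}
Order the coordinates as $(x_1,\dots,x_d,\xi_d,\dots,\xi_1)$. Every coset
of $\mathrm{Sp}(2d,\Z)$ meets a fixed Siegel set. Thus we may take
$S=OAU$, where $O$ is orthogonal, $U$ is upper unitriangular with bounded
entries, and $A=\operatorname{diag}(t_1,\dots,t_d,t_d^{-1},\dots,t_1^{-1})$
has positive entries, each at most $C$ times the next one. Then
$|Se_1|=t_1$ and $\|S\|\le C_0/t_1$.
\end{proof}

\subsection{Random Atoms}

For $r>1$ put $\theta=(r^2-1)/(r^2+1)$. A \emph{random atom of width $r$}
is the random Schwartz function
\[
\psi=(1-\theta)^{d/2}\sum_{\alpha}\theta^{|\alpha|/2}\zeta_\alpha H_\alpha ,
\]
where the $\zeta_\alpha$ are independent standard complex Gaussian
variables. Directly from the definition,
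\begin{equation}\label{eq:atom}
\E\|\psi\|_2^2=1,\qquad \E\|\psi\|_{(k)}^2\le C_kr^{2k},\qquad
(1-\theta)^d\theta^{|\alpha|}\le2r^{-2}.
\end{equation}
In one variable
$\langle H_n,\rho(w)H_n\rangle=L_n(\pi|w|^2)e^{-\pi|w|^2/2}$, where $L_n$
is the Laguerre polynomial~\cite{Fo}. The generating function
$\sum_n\theta^nL_n(v)=(1-\theta)^{-1}e^{-v\theta/(1-\theta)}$ then gives,
in every dimension,
\begin{equation}\label{eq:thermal}
\E\langle\psi,\rho(w)\psi\rangle=e^{-\pi r^2|w|^2/2}.
\end{equation}

The next lemma describes the Zak vector of an atom in two opposite
situations.

\begin{lemma}\label{atoms}
Let $\psi$ be a random atom of width $r$, let $S\in\Sp$, and let
$z\in\rdd$.
\begin{itemize}
\item[(i)] There is $C_1=C_1(d,F)$ such that, if $r\ge C_1\|S\|$, then for
every $y$ and every unit vector $u$ the centered complex Gaussian variable
$\langle\Phi_{S,y}(\rho(z)\psi),u\rangle$ has variance between $1/2$ and
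$3/2$.
\item[(ii)] For every $\varepsilon>0$ there is a non-random set
$B\subseteq Q_S$ of measure at most $2m\varepsilon$ such that
\[
\E\int_{Q_S\setminus B}|\Phi_{S,y}(\rho(z)\psi)|^2\,dy
\le2m\exp\Big(-\frac{2\pi\varepsilon^2}{r^2|Se_1|^2}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Phi} we may assume that $z=0$. Take expectations in
\eqref{eq:poisson}. This may be done term by term, by the bounds in the
proof of Lemma~\ref{crude}. The index $l=0$ occurs only for $\nu=\nu'$ and
contributes the identity matrix. By \eqref{eq:thermal} the other terms
change each entry of the covariance matrix by at most
\[
\sum_{l\in\zdd+\nu-\nu',\ l\ne0}e^{-\pi C_1^2|l|^2/2}.
\]
For large $C_1$ this is at most $1/(2m)$.

(ii) Put $\gamma=Se_1$. Since $\rho(\gamma)\Delta_S=\Delta_S$, we have
\[
Z_S(\rho(j\gamma)\psi)(y)=e^{2\pi ij[\gamma,y]}Z_S\psi(y),\qquad j\in\Z .
\]
By \eqref{eq:unitary} and \eqref{eq:thermal},
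\[
\int_{Q_S}e^{2\pi ij[\gamma,y]}\,\E|Z_S\psi(y)|^2\,dy
=e^{-\pi r^2|\gamma|^2j^2/2}.
\]
Hence, under the probability measure $\E|Z_S\psi(y)|^2dy$ on $Q_S$, the
quantity $[\gamma,y]$ has the same law modulo $1$ as a centered real normal
variable of variance $r^2|\gamma|^2/(4\pi)$. The set where
$\dist([\gamma,y],\Z)>\varepsilon$ therefore has mass at most
$2\exp(-2\pi\varepsilon^2/(r|\gamma|)^2)$.

The entry of $\Phi_{S,y}(\rho(z)\psi)$ with index $\nu$ has modulus
$|Z_S\psi(y-z+S\nu)|$. By periodicity, the required estimate holds with
\[
B=\bigcup_{\nu\in F}
\{y\in Q_S:\dist([\gamma,y-z+S\nu],\Z)\le\varepsilon\}.
\]
Under Lebesgue measure on $Q_S$ the quantity $[\gamma,y]$ is uniformly
distributed modulo $1$, so $|B|\le2m\varepsilon$.
\end{proof}

\subsection{Two Ways to Make a Sum Small}

The first lemma uses the phases of a lacunary sum to approach a prescribed
value. Successive approximation of this kind is classical in the study of
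the range of lacunary series; see Salem--Zygmund~\cite{SZ} and
Kahane--Weiss--Weiss~\cite{KWW}.

\begin{lemma}\label{steer}
Let $\kappa>0$ and $v_1,\dots,v_N\in\C^m$, and suppose that
$\sum_j|\langle v_j,u\rangle|\ge2\kappa N$ for all unit vectors $u$. If
$|w|\le\kappa$, then there is $t\in[0,1]$ with
\[
\Big|w+\frac1N\sum_{j=1}^Ne^{2\pi i3^jt}v_j\Big|
\le\frac1N\Big(\sum_{j=1}^N|v_j|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The compact convex set
$\{N^{-1}\sum_j\alpha_jv_j:\alpha_j\in\C,\ |\alpha_j|\le1/2\}$ has support
function $(2N)^{-1}\sum_j|\langle v_j,u\rangle|$. It thus contains the ball
of radius $\kappa$, and we can write $-w=N^{-1}\sum_j\alpha_jv_j$ with
$|\alpha_j|\le1/2$.

Put $\chi_j(t)=e^{2\pi i3^jt}$ and form the Riesz product
\[
P=\prod_{j=1}^N(1+\overline{\alpha_j}\chi_j+\alpha_j\overline{\chi_j})\ge0 .
\]
An integer has at most one representation $\sum_j\epsilon_j3^j$ with
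$\epsilon_j\in\{0,\pm1\}$. Hence, with integrals over $[0,1]$, we have
$\int P=1$, $\int\chi_jP=\alpha_j$, and
$\int\chi_j\overline{\chi_l}P=\alpha_j\overline{\alpha_l}$ for $j\ne l$. It
follows that
\[
\int_0^1\Big|\sum_j(\chi_j(t)-\alpha_j)v_j\Big|^2P(t)\,dt
=\sum_j(1-|\alpha_j|^2)|v_j|^2\le\sum_j|v_j|^2 .
\]
At some $t$ the squared norm does not exceed its mean.
\end{proof}

The second lemma says that a Gaussian field with many degrees of freedom
takes a small value somewhere, with overwhelming probability. For
background on the range of Gaussian series see~\cite{Ka}.

\begin{lemma}\label{small}
Let $Y$ be a set of measure between $1/2$ and $1$. Let
$X=\sum_i\zeta_iu_i$, where the $\zeta_i$ are independent standard complex
Gaussian variables and the functions $u_i\in L^2(Y,\C^m)$ satisfy
\[
\sum_i\|u_i\|^2\le\sigma^2,\qquad
\Big\|\sum_ic_iu_i\Big\|\le\omega\|c\|_2\quad(c\in\ell^2).
\]
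Then, for $0<\eta\le\sigma$,
\[
\Prob\big(|X(y)|\ge\eta\text{ for almost all }y\in Y\big)
\le\exp\Big(-c\,\Big(\frac\eta\sigma\Big)^{4m+2}
\frac{\sigma^2}{\omega^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $G=\int_Y\max(\eta-|X(y)|,0)\,dy$. Since
$\int_Y\E|X(y)|^2dy\le\sigma^2$, we have $\E|X(y)|^2\le4\sigma^2$ on a set
of measure at least $1/4$. At such a point, diagonalizing the covariance
shows that $|X(y)|$ is stochastically dominated by $2\sigma|\zeta|$, where
$\zeta$ is a standard Gaussian vector in $\C^m$. Thus
$\Prob(|X(y)|\le\eta/2)\ge c(\eta/\sigma)^{2m}$, and so
\[
\E G\ge c\,\eta\,(\eta/\sigma)^{2m}.
\]
As a function of $(\zeta_i)$, the variable $G$ is Lipschitz with constant
$\omega$ for the $\ell^2$-distance. The Gaussian concentration
inequality~\cite{Le} states that
$\Prob(G\le\E G-v)\le e^{-v^2/(2\omega^2)}$ for $v>0$; it extends to
infinitely many variables by truncating the series. The event in the lemma
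is $\{G=0\}$, so we take $v=\E G$.
\end{proof}

\subsection{Plan of the Proof}

For real $n\ge1$ put
\[
a_n=2^{-n^2},\qquad r_n=2^{n^{7/4}},\qquad N_n=64^n .
\]
From here on, for real numbers $x$ and $\tau$, the operators $T_x$ and
$M_\tau$ act in the first variable.

Let $n_0$ be a large integer. Take independent random atoms $\psi_0$ of
width $2$ and $\psi_{n,j}$ of width $r_n$, for integers $n\ge n_0$ and
$1\le j\le N_n$. With $x_{n,j}=3^{N_n+j}$ define
\begin{equation}\label{eq:def}
g_{n_0-1}=\frac{a_{n_0}}{n_0}\,\psi_0,\qquad
g_n=g_{n-1}+\frac{a_n}{N_n}\sum_{j=1}^{N_n}T_{x_{n,j}}\psi_{n,j}.
\end{equation}
The coefficients of all the atoms add up to less than $1$.

We shall find $\kappa=\kappa(d,F)>0$ such that, with probability tending
to $1$ as $n_0\to\infty$, the following statement holds for all
$n\ge n_0-1$.

\begin{quote}
$(I_n)$\quad For every reduced $S$ with $\|S\|\le r_n$ there is $y$ with
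$|\Phi_{S,y}g_n|\le\kappa a_{n+1}$.
\end{quote}

For $\|S\|\le r_{n-1}$ we derive $(I_n)$ from $(I_{n-1})$ by
Lemma~\ref{steer}. For $r_{n-1}<\|S\|\le r_n$ the lattice has a short
vector. The early atoms are then negligible on half of $Q_S$, and
Lemma~\ref{small} applies. In both cases the exceptional probabilities are
small enough to treat all $S$ at once by means of a fine net.

Below, ``for large $n$'' refers to a threshold that depends only on $d$ and
$F$. We take $n_0$ larger than all these thresholds.

\subsection{Proof}

\textbf{Step 1. Nets.} Let $\mathcal A$ be the event that
\[
\|\psi_0\|_{(s+1)}\le\sqrt{n_0},\qquad
\|\psi_{n,j}\|_{(s+1)}\le N_nr_n^{s+1}\quad\text{for all }n,j .
\]
By \eqref{eq:atom} and Markov's inequality, $\mathcal A$ fails with
probability at most $C/n_0+\sum_{n\ge n_0}C/N_n$.

Suppose that $\mathcal A$ holds, and let $h$ be $g_n$ or one of the
functions $T_{x_{n,j}}\psi_{n,j}$. All translations involved are at most
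$9^{N_n}$, so \eqref{eq:shubin} gives $\|h\|_{(s)}\le e^{3sN_n}$ for large
$n$. Put $\delta_n=e^{-8sN_n}$. By Lemma~\ref{crude}(ii),
\begin{equation}\label{eq:net}
\big|\,|\langle\Phi_{S,y}h,u\rangle|^2
-|\langle\Phi_{S',y'}h,u'\rangle|^2\,\big|\le e^{-N_n}
\end{equation}
for large $n$ and any two points of $\Pi(r_n)$ at distance at most
$\delta_n$.

The set $\Pi(r_n)$ lies in a ball of radius $Cr_n$ in a space of real
dimension $4d^2+2d+2m$. Hence, for large $n$, every subset of $\Pi(r_n)$
contains a $\delta_n$-net with at most $e^{bN_n}$ points, where
$b=9s(4d^2+2d+2m)$. The same bound holds for sets of matrices of norm at
most $r_n$. All nets are chosen independently of the atoms.

\medskip

\textbf{Step 2. The new atoms point in all directions.} Write $N=N_n$ and
\[
v_j(S,y)=\Phi_{S,y}(T_{x_{n,j}}\psi_{n,j}),\qquad 1\le j\le N .
\]
Fix $(S,y,u)\in\Pi(r_{n-1})$. Since $r_n/r_{n-1}\to\infty$,
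Lemma~\ref{atoms}(i) applies for large $n$. The variables
$X_j=\langle v_j(S,y),u\rangle$ are therefore independent centered complex
Gaussians with variances in $[1/2,3/2]$. In particular,
\[
\E e^{-\lambda|X_j|}\le4\lambda^{-2}\quad(\lambda>0),\qquad
\E e^{|X_j|^2/3}\le2 .
\]
Markov's inequality, with $\lambda=1/(3\kappa)$ in the first case, yields
\begin{align*}
\Prob\Big(\sum_j|X_j|\le3\kappa N\Big)&\le(36e\kappa^2)^N,\\
\Prob\Big(\sum_j|X_j|^2\ge(K-1)N\Big)&\le(2e^{-(K-1)/3})^N .
\end{align*}
We now fix $\kappa\in(0,1)$ and $K>1$, depending only on $b$, so that both
bounds are at most $e^{-(b+1)N}$.

Let $\mathcal B_n$ be the event that neither inequality occurs at any point
of a $\delta_n$-net of $\Pi(r_{n-1})$. It fails with probability at most
$2e^{-N_n}$. By \eqref{eq:net}, on $\mathcal A\cap\mathcal B_n$ and for
large $n$, every $(S,y,u)\in\Pi(r_{n-1})$ satisfies
\begin{equation}\label{eq:spread}
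\sum_j|\langle v_j(S,y),u\rangle|\ge2\kappa N,\qquad
\sum_j|v_j(S,y)|^2\le mKN .
\end{equation}

\medskip

\textbf{Step 3. Matrices with $\|S\|\le r_{n-1}$.} Assume $\mathcal A$,
$\mathcal B_n$ and $(I_{n-1})$. Let $S$ be reduced with
$\|S\|\le r_{n-1}$. By periodicity there is $y\in Q_S$ with
$|\Phi_{S,y}g_{n-1}|\le\kappa a_n$. Apply Lemma~\ref{steer} to
$w=a_n^{-1}\Phi_{S,y}g_{n-1}$, using \eqref{eq:spread}, and put
$\tau=3^{-N}t$. Then $0\le\tau\le3^{-N}$ and
\begin{equation}\label{eq:steered}
\Big|\Phi_{S,y}g_{n-1}
+\frac{a_n}N\sum_je^{2\pi i\tau x_{n,j}}v_j(S,y)\Big|
\le a_n\sqrt{mK/N}.
\end{equation}

We compare the vector on the left with $\Phi_{S,y}(M_\tau g_n)$. Let
$T_x\psi$ be one of the translated atoms in $g_n$. Since
$M_\tau T_x=e^{2\pi i\tau x}T_xM_\tau$, Lemma~\ref{crude}(i) and
\eqref{eq:shubin} give
\[
|\Phi_{S,y}(T_x\psi)|\le L,\qquad
\big|\Phi_{S,y}(M_\tau T_x\psi)-e^{2\pi i\tau x}\Phi_{S,y}(T_x\psi)\big|
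\le\tau L,
\]
where $L=CNr_n^{2s+1}$. If the atom already occurs in $g_{n-1}$, then
$0\le x\le3^{2N_{n-1}}=3^{N/32}$, and so
$|e^{2\pi i\tau x}-1|\le2\pi\,3^{-31N/32}$. After summing over the atoms,
we see that the two vectors differ by at most
$CL\,3^{-31N/32}\le2^{-N}$ for large $n$. Hence
\[
|\Phi_{S,y}(M_\tau g_n)|\le\sqrt{mK}\,2^{-3n}a_n+2^{-N}
\le\kappa\,2^{-2n-1}a_n=\kappa a_{n+1}
\]
for large $n$. By \eqref{eq:Phi} the left-hand side equals
$|\Phi_{S,y'}g_n|$ for some $y'$. This is $(I_n)$ for the matrix $S$.

\medskip

\textbf{Step 4. Matrices with $r_{n-1}<\|S\|\le r_n$.} Fix a reduced $S$ in
this range, so that $|Se_1|\le C_0/r_{n-1}$. Put $n'=n-\sqrt n$ and
\[
\sigma=a_{n'},\qquad \omega=\sigma/r_{n'},\qquad \eta=\kappa a_{n+1}/2 .
\]
For large $n$ we have
\begin{equation}\label{eq:ratios}
\frac{r_{n-1}}{r_{n'}}\ge2^{n^{5/4}},\qquad
2^{-3n^{3/2}}\le\frac\eta\sigma\le1,\qquad
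r_{n'}^2\ge2^{\frac32n^{7/4}}.
\end{equation}

Call $\psi_0$ and the atoms $\psi_{k,j}$ with $k\le n'$ \emph{early}. There
are fewer than $N_n$ of them, and their widths are at most $r_{n'}$. Apply
Lemma~\ref{atoms}(ii) with $\varepsilon=1/(4mN_n)$ to each translated early
atom, and remove all the resulting sets $B$ from $Q_S$. What remains is a
non-random set $Y$ of measure at least $1/2$. By \eqref{eq:ratios},
$\varepsilon/(r_{n'}|Se_1|)\ge2^n$ for large $n$.

Write the field $X(y)=\Phi_{S,y}g_n$, $y\in Y$, as $\sum_i\zeta_iu_i$,
where $\zeta_i$ runs through the Gaussian coefficients of all atoms in
$g_n$. The early atoms contribute at most $2m\exp(-2\pi4^n)$ to
$\sum_i\|u_i\|^2$. The same number bounds the squared norm of their part of
the map $c\mapsto\sum_ic_iu_i$.

By \eqref{eq:Phi} and \eqref{eq:atom}, an atom $\psi_{k,j}$ with
$n'<k\le n$ contributes at most $ma_k^2N_k^{-2}$ to $\sum_i\|u_i\|^2$. Its
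part of the map has squared norm at most $2ma_k^2N_k^{-2}r_k^{-2}$. Adding
these bounds, we obtain for large $n$
\begin{align*}
\sum_i\|u_i\|^2&\le2me^{-2\pi4^n}+m\sigma^2\sum_{k>n'}N_k^{-1}
\le\sigma^2,\\
\sup_{\|c\|_2=1}\Big\|\sum_ic_iu_i\Big\|^2
&\le2me^{-2\pi4^n}+2m\omega^2\sum_{k>n'}N_k^{-1}\le\omega^2 .
\end{align*}
Lemma~\ref{small} and \eqref{eq:ratios} now show that, for large $n$,
\[
\Prob\big(|\Phi_{S,y}g_n|\ge\eta\text{ for all }y\in Q_S\big)
\le\exp\big(-2^{n^{7/4}}\big).
\]

Choose a $\delta_n$-net in the set of reduced matrices with
$r_{n-1}<\|S\|\le r_n$. Let $\mathcal C_n$ be the event that for each $S'$
in the net there is $y\in Q_{S'}$ with $|\Phi_{S',y}g_n|<\eta$. For large
$n$ it fails with probability at most
\[
\exp\big(bN_n-2^{n^{7/4}}\big)\le e^{-N_n}.
\]
Assume $\mathcal A$ and $\mathcal C_n$. Given any reduced $S$ in this
range, choose $S'$ in the net with $\|S-S'\|\le\delta_n$, and take the
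corresponding $y$. Summing \eqref{eq:net} over an orthonormal basis of
vectors $u=u'$ gives
\[
|\Phi_{S,y}g_n|^2\le\eta^2+me^{-N_n}\le(\kappa a_{n+1})^2
\]
for large $n$. This is $(I_n)$ for the remaining matrices.

\medskip

\textbf{Step 5. The limit.} On $\mathcal A$, the first identity in
\eqref{eq:Phi} gives, for every $S$,
\[
\min_y|\Phi_{S,y}g_{n_0-1}|\le\sqrt m\,\|g_{n_0-1}\|_2
\le\sqrt{m/n_0}\;a_{n_0}\le\kappa a_{n_0}.
\]
Thus $(I_{n_0-1})$ holds. By Steps~3 and~4, all the statements $(I_n)$ hold
on the event
\[
\mathcal E=\mathcal A\cap\bigcap_{n\ge n_0}(\mathcal B_n\cap\mathcal C_n),
\]
whose probability tends to $1$ as $n_0\to\infty$.

Translations are isometries of $M^1$ and commute with derivatives. So for
every multi-index $\beta$,
\[
\sum_{n\ge n_0}\E\|\partial^\beta(g_n-g_{n-1})\|_{M^1}
\le C_\beta\sum_{n\ge n_0}a_nr_n^{s+|\beta|}<\infty .
\]
Almost surely, therefore, $g_n$ converges in $M^1$, together with all its
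derivatives, to a function $g\in M^1_{\mathrm{sm}}(\rd)$.

Let $S$ be reduced. Since $\Delta_S\in M^\infty$, we have
$\Phi_{S,y}g_n\to\Phi_{S,y}g$ uniformly in $y$. On $\mathcal E$ it follows
that $\inf_y|\Phi_{S,y}g|=0$. The infimum is attained, by continuity and
periodicity. Hence $g$ has the property in Theorem~\ref{zeros}, and so does
its multiple $\tilde g=n_0a_{n_0}^{-1}g$.

It remains to prove density. By independence,
\[
\E\|\tilde g-\psi_0\|_2^2
=n_0^2\sum_{n\ge n_0}\frac{a_n^2}{a_{n_0}^2N_n}
\le\frac{2n_0^2}{N_{n_0}}\longrightarrow0 .
\]
Let $f\in L^2(\rd)$ and $\varepsilon>0$. The Hermite coefficients of
$\psi_0$ are independent Gaussians with positive, summable variances. So
the event $\|\psi_0-f\|_2<\varepsilon$ has a positive probability, which
does not depend on $n_0$. For large $n_0$ this event, the event
$\mathcal E$, and the event $\|\tilde g-\psi_0\|_2<\varepsilon$ occur
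together with positive probability. Then $\|\tilde g-f\|_2<2\varepsilon$.
This proves Theorem~\ref{zeros}, and with it Theorem~\ref{main}. \qed

\section{Examples and Further Topics}

\textbf{Odd windows.} Let $d=1$ and $F=\{(0,0),(\frac12,0)\}$. If $g$ is
odd, then so is $h=\mu_S^{-1}g$, and therefore
\[
\sum_{k\in\Z}h(k)=\sum_{k\in\Z}h(k+\tfrac12)=0 .
\]
Thus $Z_Sg$ vanishes on $S(\Z^2+F)$ for every $S$. This is the known
obstruction at density $2$~\cite{LN,Fa}. In this example the point $y=0$
works for all $S$. In Section~4 the point $y$ is chosen separately for each
$S$, with no continuity requirement, and this freedom takes the place of
symmetry.

\medskip

\textbf{Rapid decay.} The Fourier transform is a metaplectic operator, so
the conclusion of Theorem~\ref{main} about frames and Riesz sequences
passes from $g$ to $\hat g$. One may therefore require, in place of
smoothness, that $t^\beta g\in M^1$ for all $\beta$. Such a window is
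continuous and decays faster than every power.

\medskip

\textbf{Generic lattices.} For the Gaussian in several variables, Luef and
Wang~\cite{LW} study the expectation that the density decides the frame
property once an exceptional set of lattices is removed.
Corollary~\ref{line} shows that no statement of this kind holds for
general windows in $M^1$ at a fixed rational density. The exceptional set
can be the whole three-dimensional space of lattices with that density.

\medskip

\textbf{What remains open.} Rationality reduces the orthogonality relations
in Theorem~\ref{criterion}(ii) to the finitely many equations
$\Phi_{S,y}g=0$. We have no substitute for this reduction when $D>1$ is
irrational, and we do not know the answer to the question of the
introduction in that case. The proof also needs translations that are very
large compared with the amplitudes $a_n$. It gives smoothness or rapid
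decay, but it does not give a Schwartz function. We do not know whether a
non-zero Schwartz window on the line can fail on every lattice of some
density greater than $2$.

\end{document}
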